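\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Transition to L\'evy Transmission Statistics in One-dimensional Smooth Gaussian Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the transmission coefficient $T$ of a smooth Gaussian potential is found exactly in the limit of a large correlation scale, $kR_c\to\infty$, at a fixed dimensionless disorder intensity $\beta$. The crossover from weak to strong disorder, previously described by an empirical scaling law, becomes a sharp transition at an explicit intensity $\beta_c$. For $\beta\le\beta_c$ the usual weak disorder distribution is obtained. For $\beta>\beta_c$ rare barriers produce the statistics known for potentials of infinite variance, with the L\'evy index $2\beta_c/\beta$. In particular, the first two cumulant coefficients of the limiting distribution satisfy $c_2/c_1=\max(1,\beta/\beta_c)$. The localization length above the transition is obtained together with its prefactor. It is exponentially larger than $R_c$, so that a large ratio of these lengths does not ensure weak disorder statistics. Phase randomization is derived rather than assumed.
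\end{abstract}
\maketitle

\section{Introduction}

Correlations in a random medium can change both the localization length of a wave and the nature of its fluctuations. We study the second effect for the equation
\begin{equation}
-\frac{d^2\psi}{dx^2}+V(x)\psi=\epsilon\psi,\qquad \epsilon=k^2>0, \label{Schr}
\end{equation}
where $V$ is a Gaussian potential with variance $V_0^2$ and correlation scale $R_c$. The transmission coefficient $T$ of a long sample is characterized by the rates $c_n$ at which the cumulants of $\ln T^{-1/2}$ grow with the length $L$. The first of them is the Lyapunov exponent (LE), and $\Lambda(q)=\sum_n c_nq^n/n!$ is the generalized LE. Weak scatterers with random phases give \cite{GV,ATAF}
\begin{equation}
c_2/c_1=1,\qquad c_n/c_1=0,\quad n\ge3. \label{SPS}
\end{equation}

Deviations from Eq.~(\ref{SPS}) are well understood for uncorrelated disorder, both Gaussian \cite{WN} and heavy-tailed \cite{Heavy}. Texier \cite{Texier} showed that the weak disorder limit of $\Lambda(q)/c_1$ for symmetric uncorrelated disorder depends only on the tail of the potential distribution. A finite variance leads to Eq.~(\ref{SPS}), while a tail $|V|^{-1-2a}$ with $0<a<1$ defines a separate class with $c_2/c_1=1/a$.

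Less is known for correlated disorder. There are approximations for the LE \cite{EH}, anomalies at special energies of lattice models \cite{TS}, and a semiclassical theory of strong disorder \cite{Deych,GI}. The passage from weak to strong Gaussian disorder was investigated by Gurevich and Iomin \cite{GI}. They developed a small-$R_c$ approximation for the second order generalized LE, and described their simulations at $kR_c\gtrsim1$ by the empirical law
\begin{equation}
\frac{c_n}{c_1}-\delta_{n,2}=(kR_c)^{\theta_n}F_n\!\left(\frac{\ln c_1R_c}{(kR_c)^{\alpha}}\right), \label{Emp}
\end{equation}
with $\theta_2\approx3/4$, $\theta_3\approx9/8$ and, for smooth potentials, $\alpha\approx0.4$. The functions $F_n$ were known only numerically. They also concluded that Eq.~(\ref{SPS}) holds when $c_1R_c\ll1$.

In the present work this crossover is solved for smooth potentials in the limit $kR_c\to\infty$. We find that Gaussian disorder runs through all of Texier's classes as its intensity is increased. The mechanism resembles that of trap models of glasses \cite{Bouchaud}. The heights of the rare peaks near the level $\epsilon$ are distributed exponentially, and the resistance of a peak is exponential in its height. Hence the resistances have a power law distribution. The limiting generalized LE and its cumulants are those of Ref.~\cite{Texier}. Their emergence from a Gaussian potential, the index, the threshold and the length scale are the new results.

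The paper is organized as follows. The model and the result are formulated in Sec.~\ref{S2}. In Sec.~\ref{S3} we calculate the reflection from a block of the sample. In Sec.~\ref{S4} we show that the blocks combine with independent uniform phases. The transmission distribution is obtained and discussed in Sec.~\ref{S5}, and Sec.~\ref{S6} contains the conclusions. Two appendices supply the auxiliary estimates.

\section{Basic equations\label{S2}}

The potential acts on $0<x<L$, has zero mean, and
\begin{equation}
\langle V(x)V(x')\rangle=V_0^2K\!\left(\frac{x-x'}{R_c}\right),\qquad K(0)=1,\qquad \int_0^\infty K(y)\,dy=1 .
\end{equation}
With $\lambda=-K''(0)$, we use the following conditions.

(i) $K$ is entire, absolutely integrable on the real axis, $K(y)\ln y\to0$ as $y\to\infty$, and $K(i\eta)\le e^{\lambda\eta^2/2}$ for real $\eta$.

(ii) The potential is a convolution of white noise with a real entire kernel $G$, such that $|G(y+i\eta)|\le Ce^{-c\sqrt{|y|}}$ in every horizontal strip.

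Both smooth models of Ref.~\cite{GI} satisfy (i). These are the Gaussian correlation $K=e^{-\pi y^2/4}$, which also satisfies (ii), and the ``speckle'' correlation $K=\sin^2(\pi y/2)/(\pi y/2)^2$, for which one uses $\sinh u/u\le e^{u^2/6}$.

The disorder intensity $\beta$ of Ref.~\cite{GI}, its critical value and the index $a$ are
\begin{equation}
\beta=\frac{V_0^2kR_c}{4\epsilon^2},\qquad \beta_c=\frac{1}{4\pi}\sqrt{\frac\lambda2},\qquad a=\min\left(1,\frac{\beta_c}{\beta}\right). \label{beta}
\end{equation}
Our main result is the following. \emph{Fix $\beta>0$ and assume (i); if $\beta\le\beta_c$, assume also (ii). There is an inverse length $\gamma$ such that, for every fixed $l=\gamma L>0$, $T$ converges in distribution as $kR_c\to\infty$. The limit is determined by}
\begin{equation}
\left\langle P_s\!\left(\frac2T-1\right)\right\rangle=e^{l\mathcal L_a(s)},\qquad
\mathcal L_a(s)=\frac{2\sin\pi s}{\pi}\,\frac{\Gamma(a-s)\Gamma(1+a+s)}{\Gamma(a)\Gamma(1+a)}, \label{Main}
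\end{equation}
\emph{where $P_s$ is the Legendre function and $\operatorname{Re}s=-1/2$. For $\beta>\beta_c$,}
\begin{equation}
\gamma R_c=\frac{\sqrt\lambda}{4\sin\pi a}\,e^{-kR_c/8\beta}. \label{gamma}
\end{equation}
For $a=1$ one has $\mathcal L_1(s)=2s(s+1)$, which is the weak disorder law of Ref.~\cite{GV}.

To derive this result, put $y=x/R_c$, $h=1/kR_c$ and $v=V/\epsilon$. Then
\begin{equation}
h^2\psi''+p^2\psi=0,\qquad p^2=1-v(y),\qquad \langle v^2\rangle\equiv\sigma^2=4\beta h .
\end{equation}
By (i), $v$ is an entire function of $z=y+i\eta$. The matrix $\mathcal M(y_2,y_1)\in SL(2,\mathbb R)$ propagates the vector $(\psi,h\psi')$. We define the resistance of any unimodular matrix $\mathcal N$ by
\begin{equation}
r(\mathcal N)=\tfrac14\left(\operatorname{tr}\mathcal N^T\mathcal N-2\right)=\sinh^2\ln\|\mathcal N\|,
\end{equation}
so that $T^{-1}=1+r(\mathcal M)$ for the whole sample.

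By Rice's formula \cite{LLR}, the mean density of upcrossings of a level $m$ by $v$ is $(\sqrt\lambda/2\pi)e^{-m^2/2\sigma^2}$. We denote
\begin{equation}
\nu=\frac{\sqrt\lambda}{2\pi}e^{-1/8\beta h},\qquad b=\pi\sqrt{\frac2\lambda}=\frac1{4\beta_c},
\end{equation}
where $\nu$ is this density at $m=1$. Below, $C$ and $c$ are positive constants independent of $h$, which may change from line to line.

\section{Semiclassical regime of rare barriers\label{S3}}

\subsection{Local basis}

The distance between barriers is exponentially large in $1/h$. Therefore, right and left moving waves must be separated with exponential accuracy. We use a version of the complex WKB method \cite{WKB} which gives explicit bounds.

For a function $w(y)=w_1+iw_2$ with $w_1>0$, introduce
\begin{equation}
\mathcal B(w)=\frac1{\sqrt{w_1}}\begin{bmatrix}1&0\\-w_2&w_1\end{bmatrix},\qquad
\mathcal N=\mathcal B(w(y))^{-1}\mathcal M(y,y_1)\mathcal B(w(y_1)).
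\end{equation}
Note that $\|\mathcal B^{-1}d\mathcal B\|\le|dw|/w_1$. Direct substitution gives $\mathcal N'=(w_1\mathcal J/h+\mathcal E)\mathcal N$, where
\begin{equation}
\mathcal J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
\|\mathcal E\|\le D\equiv\frac{|w'-i(p^2-w^2)/h|}{w_1}.
\end{equation}
Since $\mathcal J$ generates rotations, Gronwall's inequality yields
\begin{equation}
\ln\|\mathcal N\|\le\int D\,dy,\qquad \|\mathcal N-e^{\Phi\mathcal J}\|\le e^{\int D\,dy}-1,\qquad \Phi=\frac1h\int w_1dy. \label{Gron}
\end{equation}

To make $D$ small, we solve the Riccati equation $h\,dW/dz=i(p^2-W^2)$ along the vertical segment from $y+iH$ to $y$, with $W(y+iH)=0$. We then set $w_H(y)=W(y)$. Suppose that on the segment
\begin{equation}
\operatorname{Re}p^2(y+i\eta)\ge\mu^2(\eta),
\end{equation}
where $\mu$ is smooth, positive and nonincreasing. It is shown in Appendix~\ref{A1} that
\begin{align}
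D_H(y)&\le\frac{4\mu^2(0)\,|p^2(y+iH)|}{h\,\mu^3(H)\tanh[\mu(H)H/h]}\exp\left(-\frac2h\int_0^H\mu\,d\eta\right), \label{D}\\
|w_H(y)-p(y)|&\le|p(y+iH)|\,e^{-\mu(H)H/h}+\frac{h\max|p'|}{\mu(H)}, \label{wp}
\end{align}
with the maximum taken over the segment. Moreover, $|\partial_Hw_H|/\operatorname{Re}w_H=D_H$. Thus, changing the height at an end point alters $\ln\|\mathcal N\|$ by at most $\int D_H\,dH$.

We fix $H_0=\beta^{-1}+\lambda^{-1/2}$ and a small constant $\delta_0>0$. The \emph{strip} over a set $I$ consists of the points with $\operatorname{dist}(y,I)\le1$ and $|\eta|\le H_0+1$. A point is called \emph{quiet} if $|v|\le\delta_0$ in the strip over it. At such a point
\begin{equation}
D_H\le Ch^{-1}e^{-2\sqrt{1-\delta_0}\,H/h}\quad(h\le H\le H_0),\qquad w_{H_0}=p+O(h). \label{quiet}
\end{equation}

An interval $I$ is called \emph{regular} if it has two properties. First, $|v|\le C_0$ in its strip, where $C_0$ is a large constant. Second, if $v(y_0)\ge1-h^{1/2}$ for some $y_0\in I$, then throughout the strip
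\begin{equation}
|v(z)-K(z-y_0)|\le h^{1/5}. \label{shape}
\end{equation}
In particular, a regular interval contains at most one such peak. For intervals of length $O(h^{-9})$, Appendix~\ref{A2} gives
\begin{equation}
\Pr(I\text{ is not regular})\le\nu\exp(-ch^{-3/5}). \label{reg}
\end{equation}

All transfer matrices inside such a regular interval obey
\begin{equation}
\|\mathcal M(y_2,y_1)\|\le e^{C/h}. \label{crude}
\end{equation}
On a unit interval around the peak this follows from Gronwall's inequality. Elsewhere $v<1-h^{1/2}$ and $\operatorname{Re}v(y+i\eta)\le v(y)+C\eta^2$. There Eq.~(\ref{D}) applies with $\mu=H=ch^{1/4}$, giving $\int D=o(1)$ and $\|\mathcal B\|\le h^{-C}$.

In the rest of this section, a \emph{block} is a regular interval $I$ of length at most $h^{-9}$ with quiet ends. Its matrix $\mathcal N$ and resistance $r$ are defined using $w_{H_0}$ at both ends.

\subsection{Above-barrier reflection}

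Fluctuations which stay below the energy reflect weakly, but they are exponentially more frequent than barriers. We need a bound valid for all their shapes.

The variance of $\operatorname{Re}v(y+i\eta)$ is $\sigma^2[1+K(2i\eta)]/2$. By (i), it does not exceed $\sigma^2A^2(\eta)$, where $A^2=(1+e^{2\lambda\eta^2})/2$. For $0<m<1$, let $E_m$ be the event
\begin{equation}
\operatorname{Re}v(y+i\eta)\le mA(\eta)\quad\text{for all }y\in I,\ \ 0\le\eta\le\eta_m\equiv\sqrt{(1-m^2)/\lambda}.
\end{equation}
These events increase with $m$, and by Eq.~(\ref{max})
\begin{equation}
\Pr(E_m\text{ fails})\le h^{-C}e^{-m^2/8\beta h}. \label{Em}
\end{equation}

The inequality $e^{2u}\le(1+u)/(1-u)$ with $u=1-m^2$ shows that $mA(\eta_m)\le1$. Since $A$ is a convex function of $\eta^2$, on $E_m$ we may take
\begin{equation}
\mu^2(\eta)=(1-m)\left(1-\frac{\eta^2}{\eta_m^2}\right),\qquad
4\int_0^{\eta_m}\mu\,d\eta=\frac{\pi(1-m^2)}{\sqrt{\lambda(1+m)}}\ge\frac{1-m^2}{8\beta_c}.
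\end{equation}
Let $\delta_0\le m\le m_*\equiv1-h\ln^2h$ and $H=(1-h)\eta_m$. The prefactor in Eq.~(\ref{D}) is then at most $h^{-C}$, and the omitted part of the integral of $\mu$ is $O(h)$. The change of height at the ends obeys the same bound, by Eq.~(\ref{quiet}) and $\mu\le\sqrt{1-\delta_0}$. Hence
\begin{equation}
r\le h^{-C}e^{-(1-m^2)/8\beta_ch}\quad\text{on }E_m. \label{rEm}
\end{equation}

For $\beta>\beta_c$, choose $\delta_0^2<1-a$. Divide $[\delta_0,m_*]$ into steps not exceeding $h$, and apply Eq.~(\ref{rEm}) at the first $m$ for which $E_m$ holds. Together with Eq.~(\ref{Em}), this gives
\begin{equation}
\langle r;\ I\text{ is a block},\,E_{m_*}\rangle
\le h^{-C}\left[e^{-(1-\delta_0^2)/8\beta_ch}+\nu\,e^{-(1-m_*^2)(\beta_c^{-1}-\beta^{-1})/8h}\right]
\le\nu e^{-c\ln^2h}, \label{sub}
\end{equation}
where the average is restricted to the indicated events. Thus, above $\beta_c$ all these fluctuations together are negligible compared with the barriers.

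\subsection{Reflection near a barrier top}

If $E_{m_*}$ fails, then $\operatorname{Re}v(y+i\eta)>m_*$ at a point with $\eta^2\le Ch\ln^2h$. The block therefore contains a real peak with
\begin{equation}
\zeta\equiv\frac{\max_Iv-1}{h}\ge-C\ln^2h .
\end{equation}
Place the peak at $y=0$ and fix a small $\delta>0$. By Eq.~(\ref{shape}) and Cauchy's estimate, $|v''+\lambda|\le\delta\lambda$ in a fixed complex neighborhood of the origin. In this neighborhood
\begin{equation}
\operatorname{Re}p^2\ge-h\zeta+\tfrac12(1-\delta)\lambda y^2-\tfrac12(1+\delta)\lambda\eta^2. \label{parab}
\end{equation}
We shall use heights $c\sqrt h\le H=o(1)$. In the remainder of the block one can then take $\mu=c$. This remainder and the changes of height at the ends contribute only $h^{-C}e^{-c/\sqrt h}$ to $\ln\|\mathcal N\|$.

First let $-C\ln^2h\le\zeta\le-1$. Take for $\mu^2$ the right hand side of Eq.~(\ref{parab}), and fix $H$ by $(1+\delta)\lambda H^2/2=(1-\delta)h|\zeta|$. Then $\mu^2(0)\le\mu^2(H)/\delta$, $|p^2|\le C\mu^2(H)$ and $\mu(H)H/h\ge c$. In the variable $u=y/\sqrt{h|\zeta|}$, Eq.~(\ref{D}) becomes
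\begin{equation}
D\,dy\le C|\zeta|(1+|u|)\exp\left[-\tfrac12(1-\delta)b|\zeta|-c|\zeta|\min(u^2,|u|)\right]du .
\end{equation}
Integration gives
\begin{equation}
r\le C_\delta\,e^{-(1-2\delta)b|\zeta|}. \label{near}
\end{equation}

Next let $\zeta$ be bounded. For $|y|\ge U\sqrt h$ with large $U$, take $H=\sqrt h$ and $\mu=c|y|$. This region contributes $O(e^{-cU})+o(1)$ to $\int D$. At $y=\pm U\sqrt h$, Eq.~(\ref{wp}) gives $w_H/p=1+O(U^{-2})$, so the basis there is the ordinary WKB basis up to $O(U^{-2})$. In the remaining region, with $u=y/\sqrt h$, the equation converges uniformly to
\begin{equation}
\psi_{uu}+\left(\tfrac12\lambda u^2-\zeta\right)\psi=0,\qquad|u|\le U .
\end{equation}
The exact transmission coefficient of the infinite parabolic barrier is $(1+e^{b\zeta})^{-1}$ \cite{Kemble}. Taking $h\to0$ and then $U\to\infty$, we obtain
\begin{equation}
r=e^{b\zeta}+o(1), \label{Kem}
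\end{equation}
uniformly for bounded $\zeta$.

\section{Phase randomization\label{S4}}

An analytic potential has no independent pieces, so the random phase rule needs justification. We extract uniform phases by the splitting method of Ref.~\cite{Split}. Throughout this section $L/R_c\le C/\nu$.

Write $v=\sigma G*\chi+v_1$, where $\chi$ is unit white noise and $v_1$ is an independent stationary Gaussian process. Under (ii) we take $v_1=0$. In general, the power spectrum is continuous and positive at zero. We can then choose the Fourier transform of $G$ as a small and narrow bump of the form $\exp[-1/(1-u^2)]$. In both cases $G$ decays as in (ii), and $\int G\ne0$.

Divide the axis into cells $I_j$ of length $\ell_0=h^{-6}$. Let $\xi_j$ be the integral of $\chi$ over the central unit interval of $I_j$. It enters $v$ as $\sigma\xi_j\varphi_j(y)$, where $\varphi_j$ is a translate of $\int_0^1G(y-u)du$. The $\xi_j$ are independent standard normal variables. They are also independent of all the remaining randomness, which we denote by $\mathcal F$.

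For a union $I$ of consecutive cells, define $v_I$ by deleting from $v$ the terms $\sigma\xi_j\varphi_j$ of the cells outside $I$, as well as the noise $\chi$ at distances greater than $\ell_0$ from $I$. The mean of $\max|v-v_I|$ over the strip of $I$ is at most $e^{-c/h^3}$. Hence, except with probability $e^{-1/h^2}$,
\begin{equation}
|v-v_I|\le e^{-1/h^2}\quad\text{in the strip over }I. \label{trunc}
\end{equation}

Call the cell $I_j$ \emph{available} if $|v_{I_j}-\sigma\xi_j\varphi_j|\le\delta_0/2$ in its strip. This property depends only on $\mathcal F$. In an available cell, let $\Phi_j(\xi_j)$ be the phase (\ref{Gron}) calculated with $v_{I_j}$ and $w_{H_0}$, for $0\le\xi_j\le1$.

Let $\varphi^*(y)$ be the maximum of $|\varphi_j|$ in the strip over $y$. The estimate $w_{H_0}-p=O(h)$ holds also for complex $\xi_j$ with $\sigma|\xi_j|\varphi^*\le\delta_0/2$. By Cauchy's estimate, $\partial_{\xi_j}(w_{H_0}-p)=O(h\sigma\varphi^*)$. Consequently, for small $\delta_0$,
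\begin{equation}
\Phi_j'=-\frac{\sigma}{2h}\int_{I_j}\frac{\varphi_j}{p}\,dy+O(\sigma),\qquad ch^{-1/2}\le|\Phi_j'|\le Ch^{-1/2}.
\end{equation}
Thus, $\Phi_j$ changes by exactly $2\pi$ on an initial subinterval of $[0,1]$. If $\xi_j$ falls in this subinterval, we \emph{mark} the cell with probability
\[
\frac{c_0\sqrt h\,|\Phi_j'(\xi_j)|}{2\pi g(\xi_j)},
\]
where $g$ is the normal density and $c_0$ is a small constant. Marking uses independent auxiliary variables and does not alter the potential. Given $\mathcal F$, available cells are marked independently with probability $c_0\sqrt h$. The phase of a marked cell is exactly uniform modulo $2\pi$.

By Appendix~\ref{A2}, a given run of $h^{-2}$ cells contains a marked cell except with probability $h^{-C}\nu^2$. Together with Eqs.~(\ref{reg}) and (\ref{trunc}), this shows that, with probability tending to one, all gaps between marked cells in the sample are blocks. Also, by Eq.~(\ref{max}), $|v|\le h^{1/3}$ in the strips within distance $h^{-9}$ of the sample ends, with probability tending to one. The two end pieces are then rotations up to $o(1)$, and $\mathcal B=1+o(1)$ at the ends.

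Let $\mathcal N_i$ be the matrix of the $i$th gap $I$, and $\tilde{\mathcal N}_i$ the same matrix calculated with $v_I$. We set $\tilde{\mathcal N}_i=1$ if the gap is empty, exceeds $h^{-2}$ cells, or has an end which is not quiet for $v_I$. Equations (\ref{crude}), (\ref{trunc}) and (\ref{Lip}) give $\tilde{\mathcal N}_i^{-1}\mathcal N_i=1+O(e^{-c/h^2})$. We therefore use the same symbol $r_i$ for both resistances. By Eqs.~(\ref{Gron}) and (\ref{quiet}), a marked cell followed by a gap contributes the factor
\begin{equation}
\tilde{\mathcal N}_ie^{\Phi_i\mathcal J}(1+e_i),\qquad\|e_i\|\le h^{-C}e^{-H_0/h}=o(\nu).
\end{equation}

Now condition on $\mathcal F$, on the positions of the marks, and on the $\xi_j$ of the unmarked cells. All $\tilde{\mathcal N}_i$ are then fixed, while the $\Phi_i$ are independent and uniform. For the ordered product $\Pi_n$ of the first $n$ factors $\tilde{\mathcal N}_ie^{\Phi_i\mathcal J}$, the addition theorem for Legendre functions \cite{GV,DLMF} gives
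\begin{equation}
\left\langle P_s\big(1+2r(\Pi_n)\big)\right\rangle_\Phi=\prod_{i\le n}P_s(1+2r_i). \label{prod}
\end{equation}

It remains to remove the errors $e_i$. Suppose that $\sum r_i$ is bounded in probability, as will be verified below. Under the conditioning, $1+2r(\Pi_n)$ is a submartingale with mean $\prod(1+2r_i)\le\exp(2\sum r_i)$. By Doob's inequality, $\max_n\|\Pi_n\|$ is bounded in probability. The true product is $\Pi_n$ times the ordered product of $1+\Pi_{i-1}^{-1}e_i\Pi_{i-1}$. Since $\sum\|e_i\|\to0$, it equals $\Pi_n[1+o(1)]$.

Thus, $T^{-1}$ is bounded in probability. For $\operatorname{Re}s=-1/2$ one has $|P_s|\le1$, and
\begin{equation}
\left\langle P_s(2/T-1)\right\rangle=\Big\langle\prod_iP_s(1+2r_i)\Big\rangle+o(1). \label{fact}
\end{equation}
These averages form the Mehler--Fock transform, which determines a distribution uniquely. It is therefore enough to find the limit of the right hand side.

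\section{Transmission Statistics\label{S5}}

\subsection{Distribution above the transition}

We use the following theorem (Ref.~\cite{LLR}, Sec.~9.5). Let $X$ be a smooth stationary Gaussian process with zero mean, unit variance and correlation $o(1/\ln y)$. Consider an interval on which the mean number of upcrossings of the level $u$ is $t$. As $u\to\infty$, the values of $u(X-u)$ at the local maxima converge to a Poisson process with intensity $te^{-x}dx$.

In our case $u=1/\sigma$, $t=\nu L/R_c$ and $u(X-u)=b\zeta\beta_c/\beta$. Each high peak occupies its own block. By Eqs.~(\ref{rEm}), (\ref{near}) and (\ref{Kem}), the resistances exceeding any fixed positive value converge to a Poisson process with
\begin{equation}
\text{mean number of resistances above }r=t\,r^{-\beta_c/\beta}. \label{Poisson}
\end{equation}
This holds for every $\beta$.

Let now $\beta>\beta_c$, and choose $2\delta<1-a$. By Rice's formula, the mean number of blocks with $\zeta\ge-n$ is at most $te^{abn}$. We use Eq.~(\ref{near}) for the blocks in which $E_{m_*}$ fails. For the others, we sum Eq.~(\ref{sub}) over all possible positions and lengths of a gap. The result is
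\begin{equation}
\Big\langle\sum_{\text{blocks},\ \zeta_i\le-Z}r_i\Big\rangle\le Ct\,e^{-(1-2\delta-a)bZ}+o(1).
\end{equation}
Hence $\sum r_i$ is bounded in probability, and the small resistances are negligible as $Z\to\infty$. Since
\begin{equation}
P_s(1+2r)=1+s(s+1)r+O(r^2), \label{small}
\end{equation}
the right hand side of Eq.~(\ref{fact}) tends to the Poisson average
\begin{equation}
\exp\left\{ta\int_0^\infty\left[P_s(1+2r)-1\right]\frac{dr}{r^{1+a}}\right\}.
\end{equation}
Here $P_s(1+2r)={}_2F_1(-s,1+s;1;-r)$. The Mellin transform of this function \cite{DLMF}, continued past its first pole, gives
\begin{equation}
a\int_0^\infty\left[P_s(1+2r)-1\right]\frac{dr}{r^{1+a}}
=\frac{a\Gamma(-a)\Gamma(a-s)\Gamma(1+a+s)}{\Gamma(-s)\Gamma(1+s)\Gamma(1+a)}
=\frac{\pi\mathcal L_a(s)}{2\sin\pi a}.
\end{equation}
With $l=\pi t/(2\sin\pi a)$, we obtain Eqs.~(\ref{Main}) and (\ref{gamma}).

\subsection{Distribution at and below the transition}

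Let $\beta\le\beta_c$ and assume (ii). For a marked cell $j$, put $\Delta_j=\min[1,r(\tilde{\mathcal N})]$, where $\tilde{\mathcal N}$ belongs to the following gap. For an unmarked cell put $\Delta_j=0$. This sequence is stationary. Because $v_1=0$, its terms are independent at separations exceeding $2h^{-2}$. We define
\begin{equation}
\gamma R_c=\langle\Delta_0\rangle/2\ell_0 .
\end{equation}
By Eqs.~(\ref{Em}) and (\ref{rEm}) at $m=m_*$, this vanishes faster than any power of $h$. On the other hand, Eq.~(\ref{Poisson}) at $t=1$ and Fatou's lemma give
\begin{equation}
\liminf_{h\to0}\frac{2\gamma R_c}{\nu}\ge\frac{\beta_c}{\beta}\int_0^1r^{-\beta_c/\beta}dr=\infty .
\end{equation}
For $L=l/\gamma$ we therefore have $\nu L/R_c\to0$ and $\langle\sum\Delta_j\rangle\to2l$.

By Eqs.~(\ref{rEm}) and (\ref{near}), a block with resistance above a fixed $\delta>0$ has $\zeta$ bounded from below. Rice's formula and the exceptional probabilities in Sec.~\ref{S4} then show that the mean number of $\Delta_j>\delta$ tends to zero. It follows that $\max r_i\to0$ in probability and $\langle\sum\Delta_j^2\rangle\to0$.

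Two dependent gaps lie in a common interval of length $h^{-9}$. If this interval is regular, at most one of them contains a high peak. The other satisfies $E_{m_*}$, so its resistance is at most $e^{-c\ln^2h}$. The cross terms in the variance of $\sum\Delta_j$ are thus bounded by $Clh^{-2}e^{-c\ln^2h}+o(1)$, where the last term accounts for the exceptional events.

Consequently, $\sum r_i\to2l$ in probability. By Eq.~(\ref{small}), the right hand side of Eq.~(\ref{fact}) tends to $e^{2ls(s+1)}$. This completes the derivation of Eq.~(\ref{Main}).

\subsection{Scaling of the cumulant ratios}

In this subsection all averages refer to the limiting distribution. The function $P_s(1+2r(\mathcal N))$ is the average of $|\mathcal Ne|^{2s}$ over unit vectors $e$. Hence Eq.~(\ref{Main}) is the Laplace transform of a probability distribution. Such a transform converges up to its first real singularity, so Eq.~(\ref{Main}) extends to $-1-a<\operatorname{Re}s<a$.

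For small complex $s$,
\begin{equation}
P_s(2/T-1)=T^{-s}{}_2F_1(-s,-s;1;1-T)=T^{-s}\left[\frac{\Gamma(1+2s)}{\Gamma^2(1+s)}+O(T^{1/2})\right].
\end{equation}
The average of the error is at most $C\langle T^{1/4}\rangle\le Ce^{l\mathcal L_a(-1/4)}$, where $\mathcal L_a(-1/4)<0$. Therefore, $\ln\langle T^{-s}\rangle=l\mathcal L_a(s)+O(1)$ for large $l$, uniformly near $s=0$. This gives
\begin{equation}
\Lambda(q)=\gamma\mathcal L_a(q/2),\qquad c_1=\gamma .
\end{equation}
This is the function found in Ref.~\cite{Texier} for a potential with the tail $|V|^{-1-2a}$. Its expansion, given there, together with Eq.~(\ref{beta}) yields
\begin{equation}
\frac{c_2}{c_1}=\max\left(1,\frac{\beta}{\beta_c}\right),\qquad
\frac{c_3}{c_1}=\frac32\sum_{n=0}^\infty\frac1{(n+a)^2}-\frac{\pi^2}{4}. \label{cum}
\end{equation}
For example, at $\beta=2\beta_c$ a Gaussian potential has $c_2/c_1=2$ and $c_3/c_1=\pi^2/2$, which are the values for Cauchy disorder.

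Above the transition, Eq.~(\ref{gamma}) gives
\begin{equation}
a=8\beta_c\lim_{kR_c\to\infty}\frac{|\ln c_1R_c|}{kR_c}.
\end{equation}
Thus, Eq.~(\ref{cum}) has the form of the empirical law (\ref{Emp}), with explicit scaling functions and with the exponents $\theta_n=0$ and $\alpha=1$. The exponents fitted at finite $kR_c$ do not describe this limit. Also, $c_2/c_1$ can be arbitrarily large although $c_1R_c\to0$ and $V_0/\epsilon\to0$. The condition $c_1R_c\ll1$ is therefore not sufficient for weak disorder statistics.

The correlation function enters only through its curvature $\lambda$. The Gaussian and the speckle correlations have $\lambda=\pi/2$ and $\lambda=\pi^2/6$, so that
\begin{equation}
\beta_c=\frac1{8\sqrt\pi}\approx0.0705\qquad\text{and}\qquad\beta_c=\frac1{8\sqrt3}\approx0.0722,
\end{equation}
respectively. The closeness of these numbers agrees with the observation \cite{GI} that the two models have almost the same scaling functions.

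\subsection{Extreme fluctuations of $T^{-1}$}

For $a<1$, $\mathcal L_a(s)\to+\infty$ as $s\uparrow a$. The moments $\langle T^{-s}\rangle$ of the limiting distribution are therefore finite precisely for $s<\beta_c/\beta$. By Fatou's lemma, the mean resistance of the original model at fixed $l$ diverges as $kR_c\to\infty$, for every $\beta>\beta_c$. The typical resistance remains finite. This is consistent with the enhancement of extreme fluctuations with $kR_c$ reported in Ref.~\cite{GI}.

\section{Conclusions\label{S6}}

We have obtained the full transmission distribution of a smooth Gaussian potential at a large correlation scale, for any ratio of the sample length to the localization length. The weak disorder distribution survives up to the intensity $\beta_c$. Beyond it, reflection is dominated by peaks whose height is within $O(\epsilon/kR_c)$ of the energy, and the statistics belongs to the L\'evy class with index $2\beta_c/\beta$.

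For the Gaussian correlation function the result is established for all $\beta$. For the speckle correlation, which does not satisfy (ii), it is established for $\beta>\beta_c$. Nonanalytic potentials, such as the exponentially correlated one, are not covered. The coefficients (\ref{cum}) correspond to taking $kR_c\to\infty$ before $l\to\infty$. We have not proved that these limits can be interchanged, nor estimated the corrections at finite $kR_c$.

\appendix

\section{Estimates for the Riccati equation\label{A1}}

With $\tau=H-\eta$, the equation on the vertical segment is $h\dot W=p^2-W^2$, $W(0)=0$. Its real part gives
\begin{equation}
h\operatorname{Re}\dot W\ge\mu^2-(\operatorname{Re}W)^2 .
\end{equation}
By comparison, $\operatorname{Re}W\ge h\dot f/f\ge0$, where $h^2\ddot f=\mu^2f$, $f(0)=1$ and $\dot f(0)=0$. Then $h\,d|W|/d\tau\le|p^2|$, so $W$ has no poles on the segment.

Since $\mu$ is nondecreasing in $\tau$,
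\begin{equation}
\mu(H)\tanh[\mu(H)\tau/h]\le h\dot f/f\le\mu . \label{tanh}
\end{equation}
The function $Q=h\dot f+\mu f$ satisfies $h\dot Q\ge\mu Q$ and $Q\le2\mu f$. At $\tau=H$ this gives
\begin{equation}
f\ge\frac{\mu(H)}{2\mu(0)}\exp\left(\frac1h\int_0^H\mu\,d\eta\right). \label{f}
\end{equation}

The derivative of $W(y)$ with respect to the starting point $z_0=y+iH$ is
\begin{equation}
\frac{\partial W}{\partial z_0}=-\frac ih\,p^2(z_0)\exp\left(-\frac2h\int_0^HW\,d\tau\right),\qquad
\left|\frac{\partial W}{\partial z_0}\right|\le\frac{|p^2(z_0)|}{hf^2}.
\end{equation}
By the chain rule, $w_H'-i(p^2-w_H^2)/h=\partial W/\partial z_0$ and $\partial_Hw_H=i\,\partial W/\partial z_0$. Equations (\ref{tanh}) and (\ref{f}) now give Eq.~(\ref{D}).

Equation (\ref{wp}) follows by integrating
\[
h\frac{d}{d\tau}(W-p)=-(W+p)(W-p)-h\dot p,
\]
where $\operatorname{Re}(W+p)\ge\mu(H)$. This step does not require $v$ to be real on the axis. Subtracting the Riccati equations for two admissible potentials gives, in the same way,
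\begin{equation}
|w_H-\tilde w_H|\le(H/h)\max|v-\tilde v|. \label{Lip}
\end{equation}

\section{Auxiliary Gaussian estimates\label{A2}}

Let $Y$ be one of the smooth real Gaussian fields used in the text, for example $\operatorname{Re}v/A$. Let its variance be at most $\kappa\sigma^2$, with $\kappa$ constant, in the strip over an interval of length $h^{-C}$. By the Gaussian tail bound for suprema, its gradient exceeds $1/h$ somewhere with probability at most $e^{-c/h^3}$. A union bound on a grid of mesh $h^3$ then gives, for bounded $m>0$,
\begin{equation}
\Pr(\max Y>m)\le h^{-C}e^{-m^2/2\kappa\sigma^2}. \label{max}
\end{equation}

To obtain Eq.~(\ref{reg}), choose $C_0$ so that $\max|v|>C_0$ has probability below $\nu^2$. The event $\max_Iv>1+h^{1/4}$ has probability at most $\nu\exp(-ch^{-3/4})$. Otherwise, a violation of Eq.~(\ref{shape}) requires a grid point $y_0$ with $v(y_0)\ge1-2h^{1/2}$, at which
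\[
\max_z|v(z)-v(y_0)K(z-y_0)|>h^{1/5}/2 .
\]
The field in this expression is independent of $v(y_0)$ and has variance $O(\sigma^2)$. The total probability is therefore at most $h^{-C}\nu\exp(Ch^{-1/2}-ch^{-3/5})$, which proves Eq.~(\ref{reg}).

Finally, take a fixed number $n_0$ of cells whose indices differ by at least four. If none is available, each has a grid point where the real or imaginary part of $v_{I_j}-\sigma\xi_j\varphi_j$ exceeds $\delta_0/4$ in modulus. These variables have variances $O(\sigma^2)$. They are correlated only through $v_1$, so their covariances are $o(\sigma^2)$ by the Riemann--Lebesgue lemma. Any signed sum of them has variance at most $Cn_0\sigma^2$. A union bound over the points and signs gives a probability at most $h^{-Cn_0}e^{-cn_0/h}$, which is below $\nu^2$ for large $n_0$.

Thus, except with probability $h^{-C}\nu^2$, a run of $h^{-2}$ cells contains at least $ch^{-2}$ available ones. The probability that none of these is marked is at most $\exp(-ch^{-3/2})\ll\nu^2$.

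\end{document}
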